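\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\newcommand{\me}{\mathrm{e}}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{rem}[theo]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Bistable front speeds in slowly oscillating environments: a short proof of the harmonic mean formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns one-dimensional bistable reaction-diffusion equations whose coefficients have a large spatial period. Ding, Hamel and Liang proved that, as the period tends to infinity, the speed of the pulsating front tends to the harmonic mean of the front speeds of the equations with frozen coefficients. Their proof combines zero number arguments, uniform estimates of the front width, and G\"artner's singular limit theorem. We give a short proof of the same theorem which needs none of these tools. We place the origin at an extreme point of a level set of the front, in a suitably corrected coordinate, and we compare the resulting limit with a single homogeneous traveling front.
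\end{abstract}


\section{Introduction and main result}\label{intro}

We are interested in the behavior, for large $L>0$, of the equation
\begin{equation}\label{eqL}
u_t=\Big(a\Big(\frac{x}{L}\Big)u_x\Big)_x+f\Big(\frac{x}{L},u\Big),\quad t\in\R,\ x\in\R.
\end{equation}
Both $a\in C^2(\R)$ and $f\in C^1(\R\times[0,1])$ have period $1$ in the space variable, $a$ is positive, and $\partial_uf$ is Lipschitz in $u$, uniformly in $x$. The reaction is bistable at every point:
\begin{itemize}
\item[(A1)] for some continuous $b:\R\to(0,1)$ and all $x\in\R$, the function $f(x,\cdot)$ vanishes at $0$, $b(x)$ and $1$, is negative in $(0,b(x))$, and is positive in $(b(x),1)$;
\item[(A2)] for some $\gamma_0>0$ and $\delta_0\in(0,1/2)$, one has $f(x,s)\le-\gamma_0s$ and $f(x,1-s)\ge\gamma_0s$ whenever $x\in\R$ and $0\le s\le\delta_0$.
\end{itemize}
Outside $[0,1]$, we continue each $f(x,\cdot)$ by its tangent lines at $0$ and $1$.

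A classical solution $U_L:\R^2\to(0,1)$ of~\eqref{eqL} is a {\it pulsating front}, with {\it speed} $c_L$ and {\it profile} $\phi_L$, if
\begin{equation}\label{pulsating}
\left\{\begin{array}{l}
U_L(t,x)=\phi_L(x-c_Lt,x/L)\ \hbox{ and }\ \phi_L(\xi,y+1)=\phi_L(\xi,y)\ \hbox{ for all }t,x,\xi,y\in\R,\vspace{4pt}\\
\phi_L(-\infty,y)=1\ \hbox{ and }\ \phi_L(+\infty,y)=0,\ \hbox{ uniformly in }y\in\R.
\end{array}\right.
\end{equation}
This notion goes back to~\cite{skt,x}. Ding, Hamel and Zhao showed that such fronts exist for large periods under the further condition
\begin{itemize}
\item[(A3)] $\displaystyle\int_0^1f(x,u)\,du>0$ and $\partial_uf(x,b(x))>0$ for every $x\in\R$.
\end{itemize}

\begin{theo}\label{th-known}{\rm\cite[Theorems~1.1 and~1.5]{dhz1}}
Under {\rm(A1)-(A3)}, there is $L_*>0$ such that~\eqref{eqL} has a pulsating front for each $L\ge L_*$. Its speed $c_L$ is uniquely determined and positive.
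\end{theo}

The dependence of front speeds on the period has been studied in both extreme regimes. For bistable equations with $L\to0$, we refer to~\cite{dhz1,dx}. For Fisher-KPP reactions, the limit of the minimal speeds as $L\to+\infty$ was found in~\cite{hfr,hnr} from their expression in terms of principal eigenvalues. Bistable speeds have no such expression, and their limit was identified later, by Ding, Hamel and Liang~\cite{dhl}.


\subsection*{The limit of the speeds $c_L$ as $L\to+\infty$}

Freezing the coefficients at a point $y\in\R$ gives the homogeneous equation
\begin{equation}\label{frozen}
u_t=a(y)u_{xx}+f(y,u),\quad t\in\R,\ x\in\R.
\end{equation}
We use one classical fact about it~\cite{aw,fm}. Under (A1)-(A2), there is exactly one number $c(y)$ for which the problem
\begin{equation}\label{wave}
a(y)\psi_y''+c(y)\psi_y'+f(y,\psi_y)=0\ \hbox{ and }\ \psi_y'<0\ \hbox{ in }\R,\quad\psi_y(-\infty)=1,\quad\psi_y(+\infty)=0
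\end{equation}
has a solution $\psi_y$, and $c(y)$ has the sign of $\int_0^1f(y,u)\,du$. The function $c$ is therefore $1$-periodic, and it is positive under (A3). It is also continuous (see Lemma~\ref{lem-cont}), so that we can define
\begin{equation}\label{cstar}
c_*=\left(\int_0^1\frac{dy}{c(y)}\right)^{-1}.
\end{equation}
Our purpose is to give a new proof of the following statement, which is the main theorem of~\cite{dhl} (Theorem~1.2 there).

\begin{theo}\label{th-main}
Under {\rm(A1)-(A3)}, the speeds given by Theorem~$\ref{th-known}$ satisfy $c_L\to c_*$ as $L\to+\infty$.
\end{theo}

Let us describe the two earlier approaches known to us. The proof in~\cite{dhl} has three parts. First, the width and the slope of the fronts are estimated uniformly in $L$. This rests on zero number arguments, on a classification of the stationary solutions, and on the steepness, global stability and continuity in $L$ of the fronts. Second, G\"artner's theorem~\cite{g} supplies the sharp interface limit of the rescaled Cauchy problem (see also~\cite{bbs}). Third, sub- and super-solutions built on $\phi_L$ carry this limit over to the fronts. More recently, Ding, Liang and Xu~\cite{dlx} constructed an invariant manifold of fronts by a graph transform in weighted Sobolev spaces, for $a\in C^3$ and $f\in C^4$. For such coefficients, their result gives $c_L=c_*+O(1/L)$. Both papers also describe the front profiles, which we do not study here.

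The proof below uses the fronts~\eqref{wave}, interior parabolic estimates, and the comparison principle for~\eqref{frozen}. About $U_L$, it uses only the definition~\eqref{pulsating} and the fact that $c_L\neq0$.


\subsection*{Extreme points of the level sets}

The harmonic mean $c_*$ is the only constant for which the function
\begin{equation}\label{defh}
h(y)=\int_0^y\Big(\frac{c_*}{c(s)}-1\Big)\,ds
\end{equation}
is $1$-periodic. Thanks to this periodicity, $\xi+Lh(y)$ has a maximum on the set $\{\phi_L\ge\delta\}$, where $\delta>0$ is small and fixed. Seen from a maximum point, the front converges along a subsequence to a solution of one frozen equation~\eqref{frozen}. If $c_L\ge\kappa$, this solution is at least $\delta$ at the origin, whereas for $t\le0$ it is at most $\delta$ to the right of a point moving with speed $\kappa\,c(y)/c_*$. That speed cannot exceed $c(y)$, whence $\kappa\le c_*$. A minimum on the set $\{\phi_L\le1-\delta\}$ gives the opposite bound. The two level sets are never compared with each other, and this is why no width estimate is needed.

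Each ingredient has a precedent. Touching a level set, translating to the contact point and comparing the limit with a planar front is the method by which Rossi~\cite[Section~2]{r} proved the Freidlin-G\"artner formula in a fixed periodic medium. The function $h$ solves the cell problem $c(y)|1+h'(y)|=c_*$ of Lions, Papanicolaou and Varadhan~\cite{lpv}, and adding it to the phase is in the spirit of Evans' perturbed test functions~\cite{e}. The super-solution in Lemma~\ref{lem-key} is due to Fife and McLeod~\cite{fm}. Our contribution is the observation that these ideas, applied directly to the profile $\phi_L$, are enough for Theorem~\ref{th-main}.


\subsection*{Outline of the paper}

Section~\ref{sec2} contains the comparison lemma and deduces from it the continuity of $c$. Theorem~\ref{th-main} is proved in Section~\ref{sec3}, which ends with a remark on advection.


\section{Comparison with a homogeneous front}\label{sec2}

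Only (A1)-(A2) are needed in this section. They imply that $\partial_uf(\cdot,0)\le-\gamma_0$ and $\partial_uf(\cdot,1)\le-\gamma_0$. Set $\gamma=\gamma_0/2$ and $K=\sup|\partial_uf|$. Since $\partial_uf$ is uniformly continuous, we can fix once and for all $\delta\in(0,1/4)$ such that
\begin{equation}\label{delta}
\partial_uf(x,u)\le-\gamma\quad\hbox{for all }x\in\R\hbox{ and }u\in(-\infty,2\delta]\cup[1-2\delta,+\infty).
\end{equation}

\begin{lem}\label{lem-key}
Let $\sigma\in\R$, let $y_n\to y$ and $\epsilon_n\to0$ in $\R$, and let $u_n:\R^2\to[0,1]$ be classical solutions of
\begin{equation}\label{eqn}
\partial_tu_n=\partial_x\big(a(y_n+\epsilon_nx)\,\partial_xu_n\big)+f(y_n+\epsilon_nx,u_n).
\end{equation}
\begin{itemize}
\item[{\rm(i)}] If $u_n(0,0)\ge\delta$ for all $n$, and $\limsup_nu_n(t,x)\le\delta$ for each $t\le0$ and $x>\sigma t$, then $\sigma\le c(y)$.
\item[{\rm(ii)}] If $u_n(0,0)\le1-\delta$ for all $n$, and $\liminf_nu_n(t,x)\ge1-\delta$ for each $t\le0$ and $x<\sigma t$, then $\sigma\ge c(y)$.
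\end{itemize}
\end{lem}

\begin{proof}
The equations~\eqref{eqn} are uniformly parabolic, with coefficients that are bounded and Lipschitz uniformly in $n$. By interior $L^p$ and Schauder estimates, a subsequence of $(u_n)$ converges in $C^{1,2}_{loc}(\R^2)$ to a solution $u:\R^2\to[0,1]$ of~\eqref{frozen}. Write $\psi=\psi_y$ and $g=f(y,\cdot)$.

(i) In this case,
\begin{equation}\label{limit}
u(0,0)\ge\delta,\quad\hbox{and}\quad u(t,x)\le\delta\ \hbox{ for }t\le0\hbox{ and }x>\sigma t.
\end{equation}
Let $\beta>0$ be the minimum of $-\psi'$ on the compact interval $\{\delta\le\psi\le1-\delta\}$. Choose $M>0$ so large that $\psi(-M)\ge1-\delta$ and $M\gamma\beta\ge(\gamma+K)\delta$, and set
$$\overline{u}(t,x)=\psi\big(x-c(y)t-2M+M\me^{-\gamma t}\big)+\delta\me^{-\gamma t}\quad\hbox{for }t\ge0,\ x\in\R.$$
By~\eqref{wave}, with $\psi$ and $\psi'$ evaluated at the same argument as above,
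$$\overline{u}_t-a(y)\overline{u}_{xx}-g(\overline{u})=M\gamma\me^{-\gamma t}\,|\psi'|+\big[g(\psi)-g(\psi+\delta\me^{-\gamma t})-\gamma\delta\me^{-\gamma t}\big].$$
Where $\psi\notin[\delta,1-\delta]$, the bracket is nonnegative by~\eqref{delta}. Elsewhere, the right-hand side is at least $\big(M\gamma\beta-(K+\gamma)\delta\big)\me^{-\gamma t}\ge0$. Hence $\overline{u}$ is a bounded super-solution of~\eqref{frozen}.

Moreover, $\overline{u}(0,x)=\psi(x-M)+\delta$ is at least $1$ for $x\le0$ and at least $\delta$ for $x>0$. So~\eqref{limit} gives $u(-T,\cdot-\sigma T)\le\overline{u}(0,\cdot)$ in $\R$ for every $T>0$. By the comparison principle,
$$\delta\le u(0,0)\le\overline{u}(T,\sigma T)\le\psi\big((\sigma-c(y))T-2M\big)+\delta\me^{-\gamma T}.$$
If $\sigma>c(y)$, the right-hand side tends to $0$ as $T\to+\infty$, which is impossible. Thus $\sigma\le c(y)$.

(ii) The function $1-u(t,-x)$ satisfies~\eqref{limit} with $-\sigma$ in place of $\sigma$. It solves~\eqref{frozen} with the reaction $s\mapsto-g(1-s)$. This reaction also obeys~\eqref{delta}, and it has the decreasing front $\xi\mapsto1-\psi(-\xi)$ with speed $-c(y)$. As the signs of the speeds played no role in~(i), the same argument yields $-\sigma\le-c(y)$.
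\end{proof}

The next property is well known. We derive it from Lemma~\ref{lem-key} to keep the proof self-contained.

\begin{lem}\label{lem-cont}
The function $y\mapsto c(y)$ is continuous in $\R$.
\end{lem}

\begin{proof}
Let $y_n\to y$ and $\sigma\in\R$. For any shifts $\xi_n$, the functions $u_n(t,x)=\psi_{y_n}(\xi_n+x-c(y_n)t)$ solve~\eqref{eqn} with $\epsilon_n=0$. If $c(y_n)\ge\sigma$ for all $n$, choose $\xi_n$ so that $u_n(0,0)=\delta$. Then $u_n\le\delta$ for $t\le0$ and $x>\sigma t$, and Lemma~\ref{lem-key}~(i) gives $c(y)\ge\sigma$. If $c(y_n)\le\sigma$ for all $n$, choose $\xi_n$ so that $u_n(0,0)=1-\delta$. Then $u_n\ge1-\delta$ for $t\le0$ and $x<\sigma t$, and Lemma~\ref{lem-key}~(ii) gives $c(y)\le\sigma$. The sets $\{c\ge\sigma\}$ and $\{c\le\sigma\}$ are thus closed for every $\sigma$, which means that $c$ is continuous.
\end{proof}


\section{The limit of the speeds: proof of Theorem~\ref{th-main}}\label{sec3}

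\noindent{\it Step 1: choice of two origins.} Let $L\ge L_*$. Since $c_L\neq0$, the profile $\phi_L(\xi,y)=U_L((Ly-\xi)/c_L,Ly)$ is continuous. By~\eqref{pulsating}, the sets
$$E_L^+=\big\{(\xi,y)\in\R^2:\phi_L(\xi,y)\ge\delta\big\}\quad\hbox{and}\quad E_L^-=\big\{(\xi,y)\in\R^2:\phi_L(\xi,y)\le1-\delta\big\}$$
are therefore closed, nonempty and invariant under $y\mapsto y+1$, and $\xi$ is bounded from above on $E_L^+$ and from below on $E_L^-$. The function $h$ in~\eqref{defh} is continuous, and it is $1$-periodic by~\eqref{cstar}. Consequently,
$$Z_L(\xi,y)=\xi+Lh(y)$$
attains its maximum over $E_L^+$ at a point $(\xi_L^+,y_L^+)$, and its minimum over $E_L^-$ at a point $(\xi_L^-,y_L^-)$, with $y_L^\pm\in[0,1]$. The functions
$$u_L^\pm(t,x)=\phi_L\Big(\xi_L^\pm+x-c_Lt,\,y_L^\pm+\frac{x}{L}\Big)=U_L\Big(t+\frac{Ly_L^\pm-\xi_L^\pm}{c_L},\,x+Ly_L^\pm\Big)$$
solve~\eqref{eqn} with $(y_L^\pm,1/L)$ in place of $(y_n,\epsilon_n)$. From~\eqref{defh}, we also have
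$$Z_L\Big(\xi_L^\pm+x-c_Lt,\,y_L^\pm+\frac{x}{L}\Big)-Z_L(\xi_L^\pm,y_L^\pm)=\int_0^x\frac{c_*\,dz}{c(y_L^\pm+z/L)}-c_Lt.$$
A point where $Z_L$ exceeds its maximum over $E_L^+$ lies outside $E_L^+$, and likewise for the minimum over $E_L^-$. Hence
\begin{align}
u_L^+(0,0)&\ge\delta,&&\hbox{and}\quad u_L^+(t,x)<\delta&&\hbox{if }\ \int_0^x\frac{c_*\,dz}{c(y_L^++z/L)}>c_Lt,\label{plus}\\
u_L^-(0,0)&\le1-\delta,&&\hbox{and}\quad u_L^-(t,x)>1-\delta&&\hbox{if }\ \int_0^x\frac{c_*\,dz}{c(y_L^-+z/L)}<c_Lt.\label{minus}
\end{align}

\medskip
\noindent{\it Step 2: $\limsup_{L\to+\infty}c_L\le c_*$.} Let $\kappa$ be any real number such that $c_{L_n}\ge\kappa$ along some sequence $L_n\to+\infty$. We have to show that $\kappa\le c_*$. Passing to a subsequence, we may assume that $y_{L_n}^+\to y\in[0,1]$. Put $\sigma=\kappa\,c(y)/c_*$. For fixed $t\le0$ and $x>\sigma t$, Lemma~\ref{lem-cont} gives
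$$\lim_{n\to+\infty}\int_0^x\frac{c_*\,dz}{c(y_{L_n}^++z/L_n)}=\frac{c_*\,x}{c(y)}>\kappa t.$$
Since $\kappa t\ge c_{L_n}t$, it follows from~\eqref{plus} that $u_{L_n}^+(t,x)<\delta$ for all large $n$. Lemma~\ref{lem-key}~(i) then yields $\sigma\le c(y)$, that is, $\kappa\le c_*$.

\medskip
\noindent{\it Step 3: $\liminf_{L\to+\infty}c_L\ge c_*$.} Let now $\kappa$ be such that $c_{L_n}\le\kappa$ along some sequence $L_n\to+\infty$. We may assume that $y_{L_n}^-\to y\in[0,1]$, and we put again $\sigma=\kappa\,c(y)/c_*$. For fixed $t\le0$ and $x<\sigma t$, the integral in~\eqref{minus} tends to $c_*x/c(y)<\kappa t$. Since $\kappa t\le c_{L_n}t$, we get $u_{L_n}^-(t,x)>1-\delta$ for all large $n$. Lemma~\ref{lem-key}~(ii) yields $\sigma\ge c(y)$, that is, $\kappa\ge c_*$.

\medskip
Steps~2 and~3 together prove Theorem~\ref{th-main}.\hfill$\Box$

\begin{rem}
Apart from the existence of the fronts, {\rm(A3)} served only to ensure that $c_L\neq0$ and that $c$ has a strict constant sign, so that $c_*/c>0$. The proof also allows a drift. Assume {\rm(A1)-(A2)}, and add a term $q(x/L)u_x$ to the right-hand side of~\eqref{eqL}, where $q\in C^1(\R)$ is $1$-periodic and $c-q$ has no zero. If $u$ is the corresponding limit in Lemma~$\ref{lem-key}$, then $u(t,x-q(y)t)$ solves~\eqref{frozen}. The lemma therefore holds with $c(y)-q(y)$ in place of $c(y)$, and Steps~$1$-$3$ apply to the function $c-q$. Thus, along any sequence of periods $L\to+\infty$ for which pulsating fronts with nonzero speeds exist, these speeds tend to the harmonic mean of $c-q$. This is the convergence part of a conjecture made in the last remark of~{\rm\cite{dhl}}. We do not address its existence part. For smoother coefficients, both parts follow from~{\rm\cite{dlx}}.
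\end{rem}


\end{document}
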